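\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^{\star}}
\newcommand{\sched}{$P\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$}
\newcommand{\Pred}{\mathsf{pred}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\Ready}{\mathsf{Ready}}
\newcommand{\Expd}{\mathsf{Expired}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\ID}{\#\mathrm{ID}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof that Unit Jobs with Precedence Constraints\\
Can Be Scheduled in $\Oh(1.92^n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

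\begin{document}
\maketitle

\begin{abstract}
The problem \sched{} asks for a shortest schedule of $n$ precedence-constrained
unit jobs on $m$ identical machines, with $m$ part of the input. Nederlof,
Swennenhuis and W\k{e}grzycki showed that it can be solved in $\Oh(1.995^n)$
time.

We give a short and self-contained proof of their theorem, which also lowers the
bound to $\Oh(1.92^n)$. We view schedules as walks in a graph and find a
shortest one with one exchange argument and one recurrence. All values of $m$
are treated alike. The same recurrence runs in $\Os(16^{|C|})$ time when $C$ is
a vertex cover of the comparability graph, where the earlier bound was
$\Os(169^{|C|})$.
\end{abstract}

\section{Introduction}

One of the oldest problems in scheduling theory is to process $n$ partially
ordered jobs of length one on $m$ identical machines in as little time as
possible. A machine handles one job at a time, and if $u\prec v$, then $v$ may
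start only once $u$ has finished. The total time is called the \emph{makespan},
and the problem is written \sched{}. It is $\mathsf{NP}$-hard when $m$ belongs
to the input~\cite{Ullman}.

Dynamic programming in the style of Held and Karp~\cite{HK} has up to $2^n$
states, and tries up to $\binom{n}{m}$ ways of filling a time slot from each of
them. Nederlof, Swennenhuis and W\k{e}grzycki~\cite{NSW22} broke the $2^n$
barrier for all $m$ with an $\Oh(1.995^n)$ time algorithm. We give a simpler
proof of this result, with a smaller constant.

\begin{theorem}\label{thm:main}
\sched{} can be solved deterministically in $\Oh(1.92^n)$ time.
\end{theorem}

The proof in~\cite{NSW22} combines three algorithms. The main one is
parameterized by a vertex cover of the comparability graph. It normalizes the
two halves of a schedule by extending ideas of Dolev and Warmuth~\cite{DW},
guesses one of thirteen types for each job of the cover, and distributes the
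other jobs by bipartite matching. The other two algorithms deal with small and
with large $m$, the latter by fast subset convolution~\cite{BHKK}. A later
paper of the same authors~\cite{NSW25} gives a simpler proof of the weaker bound
$\Oh(1.997^n)$. That proof replaces the vertex cover algorithm by a
subexponential algorithm for $m=o(n)$, and it keeps subset convolution for
large~$m$.

We use none of these tools. Write $V$ for the set of jobs, and $\ID(X)$ for the
number of ideals (downward closed subsets) of $X\subseteq V$. We first observe
that an ordinary shortest path computation solves the problem in $\Os(\ID(V))$
time, whatever $m$ is (Corollary~\ref{cor:ideals}). This is fast enough unless
most jobs lie in one antichain. For that case we prove the following.

\begin{theorem}\label{thm:antichain}
Given an antichain $I$ with complement $C=V\setminus I$, \sched{} can be solved
in $\Os(\ID(C)^4)$ time, and hence in $\Os(16^{|C|})$ time.
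\end{theorem}

The complements of antichains are exactly the vertex covers of the comparability
graph, so this also improves the $\Os(169^{|C|})$ bound of~\cite{NSW22}.

\paragraph{Our approach for Theorem~\ref{thm:antichain}.}
We regard a schedule as a walk whose nodes remember which jobs of $C$ are done,
but not which jobs of $I$ are done. The only difficulty is to make sure that the
walk uses each job of $I$ exactly once. Along a fixed walk, a job of $I$ has a
release time and a deadline, so we may assume that these jobs are served
earliest deadline first.

\begin{framed}
\noindent\textbf{Key Insight:} Cut the walk at the least urgent job of $I$. The
jobs of $I$ before the cut are exactly those released before the cut, and this
set can be read off the node at which we cut.
\end{framed}

Recursing on both sides produces subproblems described by two nodes and an
initial segment of the urgency order. We do not know this order in advance.
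However, each of its initial segments is in turn described by one arc and one
number, so there are few subproblems in total.

\subsection*{Related Work}

\paragraph{Origins of the ingredients.}
Cutting an earliest-deadline-first schedule at its least urgent job is a
technique of Baptiste~\cite{Baptiste} for jobs with given release times and
deadlines; see also Baptiste, Chrobak and D\"urr~\cite[Section~4]{BCD}. The case
distinction on a maximal matching in Section~\ref{sec:main}, and the use of a
first and a last job, are taken from Cygan et al.~\cite{CPPW}. The plan of
balancing the number of ideals against the vertex cover is that
of~\cite{NSW22}. Filling a slot one job at a time in a fixed order resembles the
way fast zeta transforms sweep through a lattice~\cite{BHKKNP}.

Oka~\cite{Oka} recently counted linear extensions in less than $2^n$ time. That
algorithm also tracks ideals only outside an antichain, and gives each antichain
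element its first successor as a deadline. It enumerates the assignments of
deadlines and keeps one counter per deadline, whereas we never enumerate them.
What we add to these ideas is an encoding of parallel time slots in which the
jobs of an antichain are interchangeable, and a version of Baptiste's recursion
that works while the release times and deadlines are still undecided.

\paragraph{Few machines.}
The algorithm of~\cite{NSW25} runs in $(1+n/m)^{\Oh(\sqrt{nm})}$ time. Recent
preprints give polynomial time algorithms for $m=3$~\cite{OpenAI} and for every
fixed $m$~\cite{Jansen}. The exponent in the latter is quadratic in $m$, so
these do not yield Theorem~\ref{thm:main}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:walks} turns schedules
into walks and puts the walks in a normal form. Theorem~\ref{thm:antichain} is
proved in Section~\ref{sec:dp} and Theorem~\ref{thm:main} in
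Section~\ref{sec:main}. We conclude in Section~\ref{sec:conc}.
Appendix~\ref{sec:sharper}, which the two theorems do not need, lowers their
constants to $1.872$ and $5$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and identify the set of jobs $V$ with $[n]$. We may
assume $1\le m\le n$. The notation $\Os(\cdot)$ suppresses factors polynomial
in~$n$. Tables indexed by sets are stored in balanced search trees.

\paragraph{Precedence constraints.}
The relation $\prec$ is transitively closed. Let $\Pred(v)=\{u:u\prec v\}$ and
$\Succ(v)=\{u:v\prec u\}$, and let $\Pred(X)=\bigcup_{v\in X}\Pred(v)$. The
\emph{comparability graph} joins $u$ and $v$ whenever $u\prec v$, and an
\emph{antichain} is an independent set of this graph. An \emph{ideal of}
$X\subseteq V$ is a set $D\subseteq X$ with $\Pred(D)\cap X\subseteq D$.

\paragraph{Schedules.}
A \emph{schedule} of makespan $T$ is a partition of $V$ into possibly empty
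\emph{slots} $S_1,\dots,S_T$ of size at most $m$, such that $u$ lies in a
strictly earlier slot than $v$ whenever $u\prec v$.

\section{Schedules as Walks}\label{sec:walks}

Fix an antichain $I$, possibly empty, and let $C=V\setminus I$.

\subsection{The configuration graph}

Choose a \emph{rank} function $\rho\colon V\to[n]$ that is constant on $I$ and
satisfies $\rho(u)<\rho(v)$ whenever $u\prec v$. To obtain one, number the jobs
of $\Pred(I)$ in topological order, give the next number to all of $I$, and
continue with the remaining jobs in topological order. This works because
$\Pred(I)$ is disjoint from $I$, and both $\Pred(I)$ and $\Pred(I)\cup I$ are
ideals of $V$.

We will fill each slot in order of \emph{non-increasing} rank. A job then cannot
share a slot with a predecessor that was placed before it, so there is no need
to remember the contents of the slot. A node $(D,j,r)$ records only the set $D$
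of jobs of $C$ placed so far, the number $j$ of jobs in the current slot, and
the largest rank $r$ that this slot still admits.

\begin{definition}[Configuration graph]\label{def:graph}
The nodes are the triples $(D,j,r)$ in which $D$ is an ideal of $C$,
$0\le j\le m$ and $r\in[n]$. The following arcs leave $(D,j,r)$.
\begin{itemize}
\item A \emph{tick} of length $1$ leads to $(D,0,n)$.
\item For every job $v\in V\setminus D$ with
\[
 j<m,\qquad \rho(v)\le r,\qquad \Pred(v)\cap C\subseteq D,\qquad
 \Succ(v)\cap D=\emptyset,
\]
an arc of length $0$ with \emph{label} $v$ leads to
$\bigl(D\cup(\{v\}\cap C),\,j+1,\,\rho(v)\bigr)$.
\end{itemize}
Let $\alpha=(\emptyset,0,n)$ and $\omega=(C,0,n)$, and let $H$ be the part of
this graph that is reachable from $\alpha$. A walk from $\alpha$ to $\omega$ is
\emph{complete} if each job of $I$ labels exactly one of its steps.
\end{definition}

The graph $H$ has $\Os(\ID(C))$ nodes and arcs, and a search from $\alpha$
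constructs it in $\Os(\ID(C))$ time. We write $D_x$ for the ideal of a node $x$.

\begin{lemma}\label{lem:walks}
There is a schedule of makespan $T$ if and only if $H$ has a complete walk of
length $T$. The schedule can be read off the walk.
\end{lemma}

\begin{proof}
Given a schedule, do the following for $t=1,\dots,T$: follow the arcs labelled
by the jobs of $S_t$ in order of non-increasing rank, and then a tick. When it
is the turn of $v$, all predecessors and no successors of $v$ have been used, so
the required arc exists. The walk is complete and has length~$T$.

Conversely, take a complete walk of length $T$. Each job of $C$ labels exactly
one step, since $D$ grows from $\emptyset$ to $C$ and a job in $D$ cannot be
used again. The last step is a tick, because $j=0$ at $\omega$. Hence the ticks
divide $V$ into sets $S_1,\dots,S_T$, each of size at most $m$.

Let $u\prec v$. As $I$ is an antichain, one of the two jobs is in $C$. If
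$u\in C$, the step of $v$ requires $u\in D$. If $v\in C$, the step of $u$
requires $v\notin D$. In both cases $u$ is used before $v$. Ranks do not
increase between ticks and $\rho(u)<\rho(v)$, so a tick separates $u$ from $v$.
\end{proof}

For $I=\emptyset$ every walk from $\alpha$ to $\omega$ is complete, so a
shortest path gives an optimal schedule.

\begin{corollary}\label{cor:ideals}
\sched{} can be solved in $\Os(\ID(V))$ time.
\end{corollary}

\subsection{Earliest-deadline-first walks}

From here to the end of Section~\ref{sec:dp}, we assume that $C$ contains a job
that precedes all other jobs and a job that succeeds all other jobs. Adding two
such jobs to $C$ raises both the optimal makespan and $\ID(C)$ by exactly $2$,
so nothing is lost. For a node $x$, let
\[
 \Ready(x)=\{v\in I:\Pred(v)\subseteq D_x\},\qquad
 \Expd(x)=\{v\in I:\Succ(v)\cap D_x\neq\emptyset\}.
\]
All predecessors and successors of a job of $I$ lie in $C$, and all jobs of $I$
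have the same rank. Definition~\ref{def:graph} therefore gives two facts.
\begin{itemize}
\item[(F1)] The sets $\Ready$ and $\Expd$ only grow along a walk. Both are empty
at $\alpha$ and equal to $I$ at $\omega$.
\item[(F2)] If an arc $y\to y'$ has a label in $I$, then $D_y=D_{y'}$, and the
jobs of $I$ that label an arc from $y$ to $y'$ are exactly those in
$\Ready(y)\setminus\Expd(y)$.
\end{itemize}
Let $\cP$ be the family consisting of $\emptyset$ and the sets
\begin{equation}\label{eq:family}
 \Expd(w)\cup\bigl(\Expd(w')\cap[b]\bigr),
 \qquad\text{where $w\to w'$ is an arc of $H$ and $b\in[n]$.}
\end{equation}
It has $\Os(\ID(C))$ members.

\begin{lemma}\label{lem:edf}
There are a shortest complete walk $W$ and an ordering $v_1,\dots,v_{|I|}$ of
$I$ such that:
\begin{itemize}
\item[(i)] every initial segment $P_i=\{v_1,\dots,v_i\}$ belongs to $\cP$;
\item[(ii)] if $W$ uses $v_i$ on a step $y\to y'$, and uses $v_h$ with $h<i$ on
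a later step, then $v_h\notin\Ready(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_L$ be the node sequence of a shortest complete walk. The
\emph{deadline} of $v\in I$ is the least $d$ with $v\in\Expd(x_d)$. By (F1) it
exists and is positive. Order $I$ by deadline, and break ties by job number. If
$v_i$ has deadline $d$, then
$P_i=\Expd(x_{d-1})\cup(\Expd(x_d)\cap[v_i])$, which proves~(i).

Among the shortest complete walks with this node sequence, let $W$ be one for
which the indices of the jobs of $I$, read in order of use, form the
lexicographically smallest sequence. Suppose that (ii) fails, so that
$v_h\in\Ready(y)$. Then both $v_h$ and $v_i$ are ready at the earlier of their
two steps. At the later step $v_h$ has not expired, and neither has $v_i$, whose
deadline is at least that of $v_h$. By (F1), both jobs are thus ready and not
expired at both steps. By (F2) we can swap the two labels, which contradicts the
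choice of~$W$.
\end{proof}

\section{Finding a Shortest Complete Walk: Proof of
Theorem~\ref{thm:antichain}}\label{sec:dp}

For nodes $x$ and $z$, put $\New(x,z)=\Ready(z)\setminus\Ready(x)$.

\begin{definition}[$P$-walk]
Let $P\subseteq I$. A walk from $x$ to $z$, possibly without steps, is a
\emph{$P$-walk} if its labels from $I$ are exactly the jobs of
$P\cap\New(x,z)$, each used once.
\end{definition}

By (F1), the complete walks are the $I$-walks from $\alpha$ to $\omega$.

\paragraph{The algorithm.}
We compute a value $\DP_P[x,z]$ for all $P\in\cP$ and all nodes $x,z$ of $H$, in
order of increasing $|P|$. Let $\DP_\emptyset[x,z]$ be the distance from $x$ to
$z$ after all arcs with a label in $I$ are deleted. For $P\ne\emptyset$, write
$P-s$ for $P\setminus\{s\}$ and let
\begin{equation}\label{eq:dp}
 \DP_P[x,z]=\min_{\substack{s\in P\\ P-s\in\cP}}
 \begin{cases}
  \DP_{P-s}[x,z] & \text{if } s\notin\New(x,z),\\[4pt]
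  \displaystyle\min_{y\to y'\text{ labelled }s}
   \bigl(\DP_{P-s}[x,y]+\DP_{P-s}[y',z]\bigr) & \text{if } s\in\New(x,z).
 \end{cases}
\end{equation}
An empty minimum is $\infty$. The algorithm returns $\DP_I[\alpha,\omega]$; note
that $I\in\cP$ by Lemma~\ref{lem:edf}(i).

\paragraph{Correctness.}
We use two observations. First, if $s\notin\New(x,z)$, then the $P$-walks and
the $(P-s)$-walks from $x$ to $z$ are the same. Second, suppose that a walk from
$x$ to $z$ has a step $y\to y'$ with a label in $I$. Then
$\Ready(x)\subseteq\Ready(y)=\Ready(y')\subseteq\Ready(z)$ by (F1) and (F2), and
so
\begin{equation}\label{eq:split}
 \New(x,y)=\New(x,z)\cap\Ready(y),\qquad
 \New(y',z)=\New(x,z)\setminus\Ready(y).
\end{equation}

\begin{lemma}\label{lem:sound}
If $\DP_P[x,z]$ is finite, then it is the length of some $P$-walk from $x$
to~$z$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. The case $P=\emptyset$ holds by definition.
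Otherwise, consider a term that attains the minimum in~\eqref{eq:dp}. If
$s\notin\New(x,z)$, the induction hypothesis and the first observation give the
claim. If $s\in\New(x,z)$, concatenate the $(P-s)$-walk from $x$ to $y$, the arc
labelled $s$, and the $(P-s)$-walk from $y'$ to $z$. By~\eqref{eq:split}, the
two walks together use each job of $(P-s)\cap\New(x,z)$ once, and no other job
of $I$. The result is therefore a $P$-walk.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $W$ and $P_0=\emptyset,P_1,\dots,P_{|I|}$ be as in Lemma~\ref{lem:edf}. If a
contiguous subwalk $W'$ of $W$ from $x$ to $z$ is a $P_i$-walk, then
$\DP_{P_i}[x,z]$ is at most the length of $W'$.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ holds by definition. For $i>0$, choose
$s=v_i$ in~\eqref{eq:dp}, which is allowed because $P_i-s=P_{i-1}\in\cP$. If
$s\notin\New(x,z)$, then $W'$ is a $P_{i-1}$-walk and we are done by induction.

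Otherwise $W'$ has a step $y\to y'$ labelled $s$, and its other labels from $I$
form the set $P_{i-1}\cap\New(x,z)$. Those used before this step lie in
$\Ready(y)$, by (F1) and (F2). Those used after it do not, by
Lemma~\ref{lem:edf}(ii). By~\eqref{eq:split}, the parts of $W'$ before and after
the step are both $P_{i-1}$-walks. Apply the induction hypothesis to each of
them.
\end{proof}

By Lemma~\ref{lem:sound} and by Lemma~\ref{lem:complete} with $W'=W$, the value
$\DP_I[\alpha,\omega]$ is the length of a shortest complete walk. By
Lemma~\ref{lem:walks} this is the optimal makespan. Tracing back the minima
yields the walk, and with it the schedule.

\paragraph{Run time analysis.}
There are $\Os(\ID(C))$ choices for each of $P$, $x$, $z$ and the arc $y\to y'$,
and at most $n$ choices for $s$. The values $\DP_\emptyset$ take one shortest
path computation per node. The total time is $\Os(\ID(C)^4)$. Since
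$\ID(C)\le2^{|C|}$, Theorem~\ref{thm:antichain} follows.\qed

\section{Combining the Two Algorithms: Proof of
Theorem~\ref{thm:main}}\label{sec:main}

Greedily find a maximal matching in the comparability graph. Let $k$ be its
number of edges and $C$ the set of its $2k$ endpoints. By maximality,
$I=V\setminus C$ is an antichain. An ideal meets a matched pair $u\prec v$ in
$\emptyset$, $\{u\}$ or $\{u,v\}$. Hence
\[
 \ID(C)\le3^k\qquad\text{and}\qquad \ID(V)\le3^k\,2^{n-2k}=2^n(3/4)^k .
\]
If $k\le n/7$, we apply Theorem~\ref{thm:antichain}, which takes $\Os(81^{n/7})$
time. If $k>n/7$, we apply Corollary~\ref{cor:ideals}, which takes
$\Os(2^n(3/4)^{n/7})=\Os(96^{n/7})$ time. Since $96<1.92^7$, both cases run in
$\Oh(1.92^n)$ time.\qed

\section{Conclusion and Further Research}\label{sec:conc}

Once every slot is filled in order of non-increasing rank, the number of
machines enters the problem only through a counter. A large antichain can then
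be handled in the same way as independent jobs with release times and deadlines.
These two steps suffice to solve \sched{} faster than~$2^n$.

We have favoured a short argument over small constants. A finer decomposition of
the comparability graph, such as the one into stars in~\cite{Oka}, may lower the
base further. Our algorithms also use exponential space, and we do not know
whether a running time of $\Oh((2-\varepsilon)^n)$ is possible in polynomial
space.

\begin{thebibliography}{99}

\bibitem{Baptiste}
P.~Baptiste.
Scheduling unit tasks to minimize the number of idle periods: a polynomial time
algorithm for offline dynamic power management.
In \emph{Proc.\ SODA}, 2006.

\bibitem{BCD}
P.~Baptiste, M.~Chrobak and C.~D\"urr.
Polynomial-time algorithms for minimum energy scheduling.
\emph{ACM Trans.\ Algorithms} 8(3), 2012. arXiv:0908.3505.

\bibitem{BHKK}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto.
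Fourier meets M\"obius: fast subset convolution.
In \emph{Proc.\ STOC}, 2007.

\bibitem{BHKKNP}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof and
P.~Parviainen.
Fast zeta transforms for lattices with few irreducibles.
\emph{ACM Trans.\ Algorithms} 12(1), 2016.

\bibitem{CPPW}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk and J.~O.~Wojtaszczyk.
Scheduling partially ordered jobs faster than $2^n$.
\emph{Algorithmica} 68(3), 2014. arXiv:1108.0810.

\bibitem{DW}
D.~Dolev and M.~K.~Warmuth.
Scheduling precedence graphs of bounded height.
\emph{J.~Algorithms} 5(1), 1984.

\bibitem{HK}
M.~Held and R.~M.~Karp.
A dynamic programming approach to sequencing problems.
\emph{J.~SIAM} 10(1), 1962.

\bibitem{Jansen}
K.~Jansen.
Precedence constraint scheduling on a fixed number of machines.
arXiv:2611.09392, 2026.

\bibitem{NSW22}
J.~Nederlof, C.~M.~F.~Swennenhuis and K.~W\k{e}grzycki.
Makespan scheduling of unit jobs with precedence constraints in $O(1.995^n)$
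time. arXiv:2208.02664, 2022.

\bibitem{NSW25}
J.~Nederlof, C.~M.~F.~Swennenhuis and K.~W\k{e}grzycki.
A subexponential time algorithm for makespan scheduling of unit jobs with
precedence constraints.
In \emph{Proc.\ SODA}, 2025. arXiv:2312.03495.

\bibitem{Oka}
K.~Oka.
Counting linear extensions faster than $2^n$.
arXiv:2608.19505, 2026.

\bibitem{OpenAI}
OpenAI.
A polynomial-time algorithm for three-machine unit-job scheduling.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Ullman}
J.~D.~Ullman.
NP-complete scheduling problems.
\emph{J.~Comput.\ Syst.\ Sci.} 10(3), 1975.

\end{thebibliography}

\appendix

\section{Sharper Constants}\label{sec:sharper}

The conclusion of~\cite{NSW22} names $\Os(10^{|C|})$ and $\Oh(1.9^n)$ as bounds
that would need new ideas to beat. Recurrence~\eqref{eq:dp} beats both once we
skip the terms that cannot come from a single walk.

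\begin{theorem}
\sched{} can be solved in $\Oh(1.872^n)$ time. Given a vertex cover $C$ of the
comparability graph, it can be solved in $\Os(5^{|C|})$ time.
\end{theorem}

\begin{proof}
A term of~\eqref{eq:dp} is specified by an arc $w\to w'$ and a number $b$ that
describe $P$ as in~\eqref{eq:family}, the job $s$, the nodes $x$ and $z$, and,
in the second case, the arc $y\to y'$. In the first case put $y=x$. Call the
term \emph{nested} if $D_w,D_x,D_y,D_z$ form a chain under inclusion, in some
order. We evaluate only the nested terms, sorted by $|P|$, and read missing
entries as $\infty$.

Lemma~\ref{lem:sound} remains true, since its proof treats each term separately.
Lemma~\ref{lem:complete} also remains true. Indeed, in every term that its proof
uses, the nodes $x,y,z$ lie on $W$, and the proof of Lemma~\ref{lem:edf}(i)
describes $P_i$ by an arc of $W$. Such a term is nested.

Encode a chain $D_1\subseteq D_2\subseteq D_3\subseteq D_4$ of ideals of $C$ by
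the map $\varphi\colon C\to[5]$ that sends a job to the index of the first ideal
containing it, or to $5$ if there is none. Each map accounts for polynomially
many nested terms, and these can be listed in polynomial time. The values
$\DP_\emptyset$ cost no more, because the search from a node $x$ visits only
nodes $z$ with $D_x\subseteq D_z$, and such pairs of ideals are also encoded by
these maps. There are $5^{|C|}$ maps, and the two jobs added in
Section~\ref{sec:walks} contribute only a constant factor. This proves the
second claim.

For the first claim, take $C$ and $k$ as in Section~\ref{sec:main}. A matched
pair $u\prec v$ satisfies $\varphi(u)\le\varphi(v)$, which leaves $15$ choices
per pair. So it suffices to list $15^k$ maps, and the algorithm runs in
$\Os(15^k)$ time. We use it if $k\le3n/13$, and use Corollary~\ref{cor:ideals}
otherwise. The claim follows from $15^{3/13}<1.869$ and
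$2\cdot(3/4)^{3/13}<1.872$.
\end{proof}

\end{document}
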